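\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ku}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\toba}{\mathfrak B}
\newcommand{\E}{\mathcal E}
\newcommand{\bq}{\mathbf q}
\newcommand{\tq}{\widetilde{\mathbf q}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\vx}[1]{\underset{#1}{\circ}}
\newcommand{\vj}{\underset{-1}{\bullet}}
\newcommand{\ed}[1]{\overset{#1}{\text{---}}}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{theorem}[lema]{Theorem}
\newtheorem{prop}[lema]{Proposition}
\newtheorem{cor}[lema]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[lema]{Remark}
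\numberwithin{equation}{section}

\begin{document}

\title[Upper triangular solutions of the Yang-Baxter equation]
{On upper triangular solutions of the Yang-Baxter equation and their Nichols algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every dimension and up to degeneration, the invertible upper triangular solutions of the constant quantum Yang-Baxter equation. Each one degenerates to a unique solution with closed orbit, which comes from a semisimple module over a quantum group in Heckenberger's list. We deduce the Hilbert series of all finite-dimensional Nichols algebras over pointed Hopf algebras with abelian group.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be a complex vector space of dimension $d<\infty$. A solution $R\in GL(V\otimes V)$ of the quantum Yang-Baxter equation
$$R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$$
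is \emph{upper triangular} if, for some basis $(v_a)$ of $V$, its matrix is upper triangular in the basis $(v_a\otimes v_b)$ ordered lexicographically. The $R$-matrices of finite-dimensional weight modules over quantum groups and supergroups, generic or at roots of unity, are of this kind. We address the problem of classifying these solutions for arbitrary $d$. As far as we know it is open for every $d\ge 4$. The closest results are the following.
\begin{itemize}
\item Hietarinta found all solutions for $d=2$ \cite{Hi1} and the upper triangular ones for $d=3$ \cite{Hi2}. Charge conserving solutions are known for all $d$ \cite{MR}, and additively charge conserving ones for $d=3$ \cite{HMR}.
\item Ufer realized triangular braidings over pointed Hopf algebras \cite{U1}. He also reduced Nichols algebras of $U_q(\mathfrak g)$-modules to diagonal type, and obtained results on their growth for certain braidings \cite{U2}.
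\item Andruskiewitsch and Angiono described the finite-dimensional Nichols algebras over the duals of \emph{finite-dimensional} pointed Hopf algebras with abelian group \cite{AA2}. Other triangular braidings are treated in \cite{AAH, AJ}.
\end{itemize}

No list up to isomorphism can be expected for all $d$. Indeed, $A\otimes B$ is an upper triangular solution for any commuting unipotent matrices $A,B$, and the classification of such pairs is wild. We therefore do what is customary for representations, and classify the semisimplifications. We say that a solution \emph{degenerates} to another one if the second lies in the closure of the $GL(V)$-orbit of the first. The characters of the braid group representations and the link invariants do not change under degeneration, see Corollary \ref{links}.

Our method comes from Gra\~na \cite{G1} and Andruskiewitsch and Zhang \cite{AZ}. To study a braiding that is not diagonal, they locate a braided subspace of diagonal type and apply the theory of Nichols algebras of diagonal type to it. We look for such a subspace not in $V$, but among the skew-primitive elements of a Hopf algebra built from $R$. After degeneration this subspace determines $R$. The Yang-Baxter equation itself then bounds the growth of the relevant Nichols algebra.

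\medbreak
Let $\bq=(q_{ab})$ be a matrix of non-zero scalars indexed by a finite set $I\sqcup J$, and let $\toba_\bq$ be its Nichols algebra, with generators $x_a$. The iterated braided commutators
$$(\ad x_{i_1})\cdots(\ad x_{i_k})(x_j),\qquad k\ge 0,\quad i_1,\dots,i_k\in I,\quad j\in J,$$
span a braided vector space $Z(\bq,J)$, see Subsection \ref{models}. It is a direct sum, indexed by $J$, of simple lowest weight modules over the quantum group of the submatrix $\bq_I$. We call the pair $(\bq,J)$ \emph{reduced} if every connected component of the Dynkin diagram of $\bq$ meets $J$.

\begin{maintheorem}\label{main1} Let $V$ be an upper triangular solution.

(i) $V$ degenerates to $Z(\bq,J)$ for a reduced pair $(\bq,J)$, which is unique up to relabeling of $I$ and $J$.

(ii) The root system of $\bq_I$ is finite, so that the connected components of $\bq_I$ belong to Heckenberger's list \cite{H2}.

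Conversely, any finite-dimensional $Z(\bq,J)$ is upper triangular and has a closed orbit.
\end{maintheorem}

When $\bq_I$ has a finite root system, it is known which of its simple modules have finite dimension: all of them if $\dim\toba_{\bq_I}<\infty$, and those listed in \cite{AYY} otherwise. Thus Theorem \ref{main1} is a complete classification of the closed orbits.

The second result concerns the Nichols algebra $\toba(V)$. Let $\Delta_+$ be the set of positive roots of $\bq$. For $\beta\in\Delta_+$, let $N_\beta$ be its height (see Subsection \ref{diag}) and let $|\beta|$ be the sum of its coordinates in $J$.

\begin{maintheorem}\label{main2} Let $V$ and $(\bq,J)$ be as in Theorem \ref{main1}.

(i) If $\GK\toba(V)<\infty$, then the root system of the whole matrix $\bq$ is finite.

(ii) If $\dim\toba(V)<\infty$, then each connected component of $\bq$ either has a finite-dimensional Nichols algebra or appears in Table \ref{tabla}. Moreover,
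\begin{equation}\label{hilbert}\tag{$*$}
\sum_{n\ge0}\dim\toba^n(V)\,t^n=\prod_{\beta\in\Delta_+,\ |\beta|>0}\frac{1-t^{N_\beta|\beta|}}{1-t^{|\beta|}}.
\end{equation}

If the orbit of $V$ is closed, then the conditions on $(\bq,J)$ in (i) and (ii) are also sufficient.
\end{maintheorem}

By Lemma \ref{frt}, this applies to finite-dimensional Yetter-Drinfeld modules over any pointed Hopf algebra with abelian group, of finite dimension or not. We do not describe the solutions that have a given degeneration. For orbits that are not closed, the conditions in Theorem \ref{main2} need not be sufficient: the super Jordan plane has GK-dimension $2$ \cite{AAH}, although its braiding degenerates to that of an exterior algebra.

The passage from a module to a larger matrix $\bq$ is borrowed from \cite{U2, HS1, AA2}, where the quantum group is given in advance. The new points are that it can be extracted from any upper triangular $R$, that it is unique, and that it always has a finite root system.

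\section{Preliminaries and conventions}

The ground field is $\ku$. We refer to \cite{M} for Hopf algebras and to \cite{HS2} for Nichols algebras. The antipode is denoted by $\mathcal S$ and the flip by $\tau$. We pass freely between a solution $R$ and the braided vector space $(V,c)$, $c=\tau R$.

\subsection{Degenerations}

The group $GL(V)$ acts on $\End(V\otimes V)$ by conjugation. Degeneration is transitive, and the closure of an orbit contains exactly one closed orbit. If $V$ has a finite filtration such that $c$ preserves the induced filtration of $V\otimes V$, then $V$ degenerates to $\gr V$. The next statement combines the Hilbert-Mumford criterion with a theorem of Luna \cite{K, L}.

\begin{theorem}\label{luna}
Let $\T\subset GL(V)$ be a torus that fixes $c$. If the orbit of $c$ is not closed, then there is a one-parameter subgroup $\lambda$ commuting with $\T$ such that $\lim_{t\to0}\lambda(t)\cdot c$ exists and is different from $c$. \qed
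\end{theorem}

\subsection{Yetter-Drinfeld modules over pointed Hopf algebras}

A Yetter-Drinfeld module $V$ over a Hopf algebra $H$ is a left module and left comodule such that
\begin{equation}\label{yd}
\delta(h\cdot v)=h_{(1)}v_{(-1)}\mathcal S(h_{(3)})\otimes h_{(2)}\cdot v_{(0)}.
\end{equation}
Its braiding is $c(v\otimes w)=v_{(-1)}\cdot w\otimes v_{(0)}$. Given a basis of $V$, we write
$$\delta(v_a)=\sum_k t_{ak}\otimes v_k,\qquad c(v_a\otimes v_b)=\sum_{k,l}R^{kl}_{ab}\,v_l\otimes v_k.$$
Since $c$ is a map of comodules,
\begin{equation}\label{rtt}
\sum_{k',l'}R^{kl}_{k'l'}\,t_{ak'}t_{bl'}=\sum_{a',b'}R^{a'b'}_{ab}\,t_{b'l}t_{a'k}.
\end{equation}
The following is a variant of the main result of \cite{U1}.

\begin{lema}\label{frt}
A solution is upper triangular if and only if it comes from a finite-dimensional Yetter-Drinfeld module over a pointed Hopf algebra $H$ whose group $\Gamma$ of group-likes is abelian. We can take $\Gamma$ finitely generated.
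\end{lema}

\begin{proof}
Assume that $R^{kl}_{ab}=0$ unless $(k,l)\le(a,b)$. Consider the FRT bialgebra, with generators $t_{ak}$, relations \eqref{rtt} and $\Delta(t_{ak})=\sum_m t_{am}\otimes t_{mk}$. It is well known that $V$ is a Yetter-Drinfeld module over it, with $t_{ak}\cdot v_b=\sum_l R^{kl}_{ab}v_l$, and that the resulting braiding is $c$.

The $t_{ak}$ with $k>a$ span a coideal and act by zero, so we may factor them out. The $t_{aa}$ then become group-like, and they act invertibly on $V$. They commute, because \eqref{rtt} for $(k,l)=(a,b)$ reduces to $R^{ab}_{ab}t_{aa}t_{bb}=R^{ab}_{ab}t_{bb}t_{aa}$. Let $H$ be obtained by adjoining their inverses. It is generated by a pointed subcoalgebra, so it is pointed and its group-likes form the group generated by the $t_{aa}$. Hence $H$ is a Hopf algebra \cite[\S 5.2, \S 5.5]{M}, and $V$ is a Yetter-Drinfeld module over it.

Conversely, the socle filtration of the comodule $V$ is $\Gamma$-stable by \eqref{yd}. Its factors are $\Gamma$-graded, with $\Gamma$-stable components since $\Gamma$ is abelian. So it can be refined to a complete flag of $\Gamma$-stable subcomodules. In a basis adapted to this flag $R$ is upper triangular.
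\end{proof}

A \emph{pre-Nichols algebra} of $V$ over $H$ is a graded Hopf algebra quotient $\E=\bigoplus_n\E^n$ of $T(V)$, in the category of Yetter-Drinfeld modules, with $\E^1=V$. It maps onto $\toba(V)$.

\begin{obs}\label{filt}
By a \emph{filtration of $(H,V)$} we mean an exhaustive increasing $\Z$-filtration of $H$ and a finite one of $V$, preserved by the structure maps of $H$, the action and the coaction. Then $\gr V$ is a Yetter-Drinfeld module over $\gr H$ with braiding $\gr c$, so $V$ degenerates to it. If $\E=T(V)/\mathfrak J$ is a pre-Nichols algebra of $V$, then $T(\gr V)/\gr\mathfrak J$ is one of $\gr V$, with the same Hilbert series.

We shall use two filtrations repeatedly; both are compatible with the action and the coaction by \eqref{yd}.
\begin{itemize}
\item[(a)] If $H$ is pointed, the coradical filtration $(H_k)$, together with $V_k=\delta^{-1}(H_k\otimes V)$.
\item[(b)] If $\mathfrak m$ is a Hopf ideal acting nilpotently on $V$, the powers $\mathfrak m^k$ and $\mathfrak m^kV$, placed in degree $-k$.
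\end{itemize}
\end{obs}

\subsection{On Nichols algebras of diagonal type}\label{diag}

Let $\bq=(q_{ab})$ be as in the Introduction, and let $\Lambda$ be the lattice with basis $(\alpha_a)$. Then $\toba_\bq$ is $\Lambda$-graded, with $\deg x_a=\alpha_a$. We extend $\bq$ to a bicharacter of $\Lambda$ and set $\tq(\beta,\gamma)=\bq(\beta,\gamma)\bq(\gamma,\beta)$. The Dynkin diagram has vertices $a$, labeled by $q_{aa}$, and an edge labeled by $q_{ab}q_{ba}$ whenever $a\ne b$ and this scalar is not $1$. The \emph{height} $N_\beta$ of a root is the order of $\bq(\beta,\beta)$ if this is a root of $1$ different from $1$, and $\infty$ otherwise.

We need the following facts from \cite{H1, HS2}. The roots of a principal submatrix are the roots supported on it. If $\Delta_+$ is finite, then the $\Lambda$-graded Hilbert series of $\toba_\bq$ is
\begin{equation}\label{pbw}
\prod_{\beta\in\Delta_+}\ \sum_{0\le k<N_\beta}e^{k\beta}.
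\end{equation}
If in addition the diagram is connected and has at least two vertices, then $\bq(\beta,\beta)\ne1$ for all $\beta\in\Delta_+$. Finally, $\toba_\bq$ is the braided tensor product of the Nichols algebras of the connected components \cite{G2}.

\begin{theorem}\label{agi}\cite{AGI}
$\GK\toba_\bq<\infty$ if and only if $\Delta_+$ is finite. \qed
\end{theorem}

\begin{theorem}\label{list}\cite{H2, AA1}
Assume that $\Delta_+$ is finite and that the diagram is connected and has a label that is not a root of $1$. Then $\bq$ is of finite Cartan type; or of super type $A$, $B$, $D$, $D(2,1;\alpha)$, $F(4)$ or $G(3)$; or of type $\mathtt{wk}(4)$ or $\mathtt{br}(2)$. \qed
\end{theorem}

\begin{theorem}\label{angiono}\cite{An}
A finite-dimensional $\Lambda$-graded pre-Nichols algebra of $\bq$ is equal to $\toba_\bq$. \qed
\end{theorem}

The last result is stated in \emph{loc. cit.} over finite abelian groups. A cocycle twist of the $\Lambda$-grading reduces to that case.

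\section{On upper triangular solutions}

\subsection{The solutions $Z(\bq,J)$}\label{models}

Choose an abelian group $\Gamma$, elements $g_a\in\Gamma$ and characters $\chi_a$ with $\chi_b(g_a)=q_{ab}$. Write $g_\beta=\prod_a g_a^{n_a}$ for $\beta=\sum_a n_a\alpha_a$. Let $U$ be the span of the $x_i$, $i\in I$, and let $H=\toba(U)\#\ku\Gamma$. Thus $\Delta(x_i)=x_i\otimes1+g_i\otimes x_i$. Put
$$L_j=\ad\toba(U)(x_j)\subset\toba_\bq,\qquad Z=Z(\bq,J)=\bigoplus_{j\in J}L_j.$$

\begin{theorem}\label{hs}\cite[\S 8]{HS1}
$Z$ is a Yetter-Drinfeld module over $H$, for the adjoint action and the coaction given by $\Delta(z)=z\otimes1+\delta(z)$ in $\toba_\bq\#\ku\Gamma$. Moreover $\toba_\bq\simeq\toba(Z)\#\toba(U)$. \qed
\end{theorem}

The space $Z$ is $\Lambda$-graded and its braiding depends only on $(\bq,J)$. Connected components that do not meet $J$ neither act nor coact on $Z$, so they can be removed. Define $\partial_i:Z_\beta\to Z_{\beta-\alpha_i}$ by
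$$\delta(z)=g_\beta\otimes z+\sum_{i\in I}x_ig_{\beta-\alpha_i}\otimes\partial_iz+(\text{terms of degree}\ge2\text{ in }\toba(U)).$$
From \eqref{yd} we get, for $z\in Z_\beta$,
\begin{equation}\label{comm}
\partial_i(x_i\cdot z)-q_{ii}\,x_i\cdot\partial_iz=\big(1-\tq(\alpha_i,\beta)\big)z.
\end{equation}
The braiding decomposes as $c=\sum_\gamma c_\gamma$, where $\gamma$ runs over the monoid $\Lambda_I^+$ generated by the $\alpha_i$, $i\in I$, and $c_\gamma(Z_\beta\otimes Z_{\beta'})\subset Z_{\beta'+\gamma}\otimes Z_{\beta-\gamma}$. For $z\in Z_\beta$ and $z'\in Z_{\beta'}$,
\begin{equation}\label{comp}
c_0(z\otimes z')=\bq(\beta,\beta')\,z'\otimes z,\quad
c_{\alpha_i}(z\otimes z')=\bq(\beta-\alpha_i,\beta')\,x_i\cdot z'\otimes\partial_iz.
\end{equation}

\begin{lema}\label{basic}
(1) A non-zero subspace of $L_j$ that is stable under all the $\partial_i$ contains $x_j$. In particular $L_j$ is a simple Yetter-Drinfeld module.

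(2) Assume that $(\bq,J)$ is reduced, and let $i\in I$. Then there is a homogeneous $z\ne0$ in $Z$, of degree $\beta$ say, with $\partial_iz=0$ and $\tq(\alpha_i,\beta)\ne1$. Thus $\partial_i(x_i\cdot z)$ is a non-zero multiple of $z$.
\end{lema}

\begin{proof}
(1) The $\partial_i$ lower the degree, so the subspace contains some $z\ne0$ killed by all of them. As $\toba(U)$ is coradically graded, $\delta(z)$ has no term of positive degree. Hence $z$ is primitive in $\toba_\bq$, and so it is a multiple of $x_j$.

(2) Take a shortest path $i_0,i_1,\dots,i_k=i$ in the diagram with $i_0\in J$. It has no chords, and $i_s\in I$ for $s>0$. Let $z_0=x_{i_0}$ and $z_s=x_{i_s}\cdot z_{s-1}$. Then $\partial_{i_s}z_{s-1}=0$ for reasons of degree, and $\tq(\alpha_{i_s},\deg z_{s-1})=\tq(\alpha_{i_s},\alpha_{i_{s-1}})\ne1$. By \eqref{comm} and induction, all the $z_s$ are non-zero. Take $z=z_{k-1}$.
\end{proof}

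\subsection{The diagonal subspace has a finite root system}

The straightening argument below is modeled on the usual proof that quantized coordinate rings are noetherian \cite[I.8]{BG}.

\begin{prop}\label{growth}
If $(\bq,J)$ is reduced and $d=\dim Z(\bq,J)<\infty$, then $\GK\toba(U)\le d^2$. Hence $\bq_I$ has a finite root system.
\end{prop}

\begin{proof}
Choose a homogeneous basis of $Z$, with matrix coefficients $t_{ak}\in H$. Each $t_{ak}$ is homogeneous for the $\N_0$-grading of $H$ in which $U$ has degree one. Let $A_m$ be the span of the products of $m$ coefficients. We claim that $A_m$ is spanned by the ordered monomials, for any fixed order on the coefficients.

Take two non-zero coefficients $t_{ak}$, $t_{bl}$, of degrees $u\le v$. The contribution of $c_0$ to \eqref{rtt} is a non-zero multiple of $t_{ak}t_{bl}$ on the left, and of $t_{bl}t_{ak}$ on the right. The contribution of $c_\gamma$, for $\gamma$ a sum of $s>0$ simple roots, consists on both sides of products of two coefficients of degrees $u-s$ and $v+s$. Now
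$$(u-s)^2+(v+s)^2>u^2+v^2.$$
Define the weight of a monomial as the sum of the squares of the degrees of its factors. We have shown that two adjacent factors can be exchanged, up to a non-zero scalar and modulo monomials of larger weight. The weights of monomials of length $m$ are bounded, so the claim follows by descending induction. Thus $\dim A_m\le\binom{m+d^2-1}{m}$.

Let $i\in I$, and take $z$, $\beta$ as in Lemma \ref{basic} (2). The component of $\delta(x_i\cdot z)$ in $H\otimes Z_\beta$ is a non-zero multiple of $x_ig_\beta\otimes z$. Hence $x_ig_\beta\in A_1$. It follows that for any word $x_{i_1}\cdots x_{i_m}$ there is $g\in\Gamma$ with $x_{i_1}\cdots x_{i_m}g\in A_m$. Applying $\id\otimes\varepsilon:H\to\toba(U)$, we get $\dim\toba^m(U)\le\dim A_m$. This proves the bound, and Theorem \ref{agi} gives the last assertion.
\end{proof}

\subsection{A reduction argument}

\begin{prop}\label{reduction}
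Let $V$ be an upper triangular solution. Then $V$ degenerates to $Z=Z(\bq,J)$ for some reduced pair. Moreover, there is a $\Lambda$-graded pre-Nichols algebra $\E$ of $Z$ over $\toba(U)\#\ku\Gamma$ such that $\dim\E^n=\dim\toba^n(V)$ for all $n$.
\end{prop}

\begin{proof}
We start with $H$ and $\Gamma$ as in Lemma \ref{frt}, and with $\E=\toba(V)$. We modify the triple $(H,V,\E)$ finitely many times, keeping the notation. The modifications are of three kinds: passing to a graded object as in Remark \ref{filt}; replacing $H$ by a Hopf subalgebra that contains the coefficients of $V$; dividing $H$ by a Hopf ideal that kills $V$, and hence $T(V)$. The last two change neither the braiding nor $\E$.

\medbreak\noindent\emph{Step 1. We may assume that $H=S\#\ku\Gamma$, where $S=\bigoplus_{n\ge0}S(n)$ is a connected graded Hopf algebra over $\Gamma$ with $\dim S(n)<\infty$, and that $V$ is graded, in degrees $0,\dots,D$.}

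Filtration (a) gives all this except the finiteness of the $S(n)$. Choose a basis of $V$ that is homogeneous for the degree and for the induced $\Gamma$-grading. Then $t_{ak}\in s_{ak}\Gamma$ for some homogeneous $s_{ak}\in S$, and the span of the $s_{ak}$ is $\Gamma$-stable. Together with $\Gamma$ they generate a graded Hopf subalgebra of the required form.

From now on ``degree'' refers to this grading. The filtrations in Steps 2 to 4 consist of graded subspaces and are finite on each $S(n)$, so they preserve the situation of Step 1.

\medbreak\noindent\emph{Step 2. We may assume that $\Gamma$ acts diagonalizably on $S$ and $V$.}

An element $g\in\Gamma$ acts locally finitely on $H$, by conjugation, and on $V$. All the structure maps commute with it. Hence they commute with the logarithm $N$ of its unipotent part, which acts as a derivation on tensor products. The monodromy filtration of a nilpotent operator is preserved by maps that commute with the operator, and is compatible with tensor products \cite[1.6]{D}. So the monodromy filtrations of $N$ form a filtration of $(H,V)$. On the graded objects $N$ vanishes and $g$ is semisimple. Elements of $\Gamma$ that were semisimple remain so. We repeat this for each element in a finite set of generators of $\Gamma$.

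\medbreak\noindent\emph{Step 3. We may assume that $S=\toba(U)$, where $U$ is finite-dimensional, of diagonal type and graded in positive degrees.}

Let $p_n$ and $r_n$ be the dimensions in degree $n$ of the space of primitive elements of $S$ and of $S^+/(S^+)^2$, respectively. Filtration (a) does not change $p_n$, and afterwards $r_n\ge p_n$, because the primitive elements form the first layer of the new grading. Filtration (b), with $\mathfrak m=S^+\#\ku\Gamma$, does not change $r_n$. Afterwards $S$ is generated by the space $U=S^+/(S^+)^2$, which consists of primitive elements, so $p_n\ge r_n$.

Apply (a) and (b) alternately. The numbers $p_n$, $r_n$ are bounded by $\dim S(n)$, which does not change. So after some application of (b) we have $p_n=r_n$ for all $n\le D$. At that stage $S$ is a pre-Nichols algebra of $U$, and its primitive elements of degree $\le D$ lie in $U$.

The kernel of $S\to\toba(U)$ meets $U$ trivially, and its elements of lowest degree are primitive. Hence this kernel lies in degrees $>D$ and kills $V$; we divide by it. The coefficients of $V$ have degree $\le D$, so we may replace $U$ by its part of degree $\le D$. By Step 2, $U$ has a homogeneous basis $(x_i)_{i\in I}$ on which $\Gamma$ acts and coacts diagonally.

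\medbreak\noindent\emph{Step 4. We may assume that $V=Z(\bq,J)$ for a reduced pair.}

Filter $V$ by a composition series of graded Yetter-Drinfeld submodules, and $H$ trivially. Then $V$ becomes a direct sum of graded simple modules $V_j$, $j\in J$. In the lowest degree of $V_j$ choose $y_j\ne0$ such that $\Gamma$ acts on it by a character $\chi_j$ and $\delta(y_j)=g_j\otimes y_j$ for some $g_j\in\Gamma$. Let $\bq=(\chi_b(g_a))_{a,b\in I\sqcup J}$. This is the braiding matrix of the subspace of $\toba(V)\#H$ spanned by the skew-primitive elements $x_i$ and $y_j$.

Grade $L_j$ so that $x_j$ has the degree of $y_j$. Then $M=\toba(U)\cdot(y_j,x_j)$ is a graded Yetter-Drinfeld submodule of $V_j\oplus L_j$, by \eqref{yd}. Its lowest component is spanned by $(y_j,x_j)$, so $M$ contains neither summand. Both summands are simple as graded modules, see Lemma \ref{basic} (1). Thus $M$ is the graph of an isomorphism $V_j\simeq L_j$. Now remove the components of the diagram that do not meet $J$.

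\medbreak
Finally, each coordinate of $\Lambda$ defines a grading, and so a filtration, of $(H,Z)$. Applying these one after the other does not change $(H,Z)$ and makes $\E$ graded by $\Lambda$.
\end{proof}

\subsection{Closed orbits}

Let $(\bq,J)$ be reduced, with $\dim Z<\infty$. The torus $\T=\operatorname{Hom}(\Lambda,\ku^\times)$ acts on $Z$ through the grading and fixes $c$. By Lemma \ref{basic} (2) the degrees occurring in $Z$ generate $\Lambda$, so $\T\subset GL(Z)$.

\begin{lema}\label{onepar}
Let $\lambda$ be a one-parameter subgroup of $GL(Z)$ that commutes with $\T$. If $\lim_{t\to0}\lambda(t)\cdot c$ exists, then $\lambda$ takes values in $\T$.
\end{lema}

\begin{proof}
Let $Z=\bigoplus_nZ^{[n]}$ be the grading defined by $\lambda$; it is compatible with the $\Lambda$-grading. For $i\in I$, the operators $x_i$ and $\partial_i$ on $Z$ are not zero, by Lemma \ref{basic} (2). Let $n_i$ and $m_i$ be the lowest $\lambda$-degrees of their non-zero components.

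The limit exists for each $c_\gamma$ separately. By \eqref{comp}, the existence of the limit of $c_{\alpha_i}$ means that $n_i+m_i\ge0$. On the other hand, the right side of \eqref{comm} defines a non-zero operator of $\lambda$-degree $0$, again by Lemma \ref{basic} (2). Therefore $n_i+m_i=0$.

Multiplying $\lambda$ by a one-parameter subgroup of $\T$, we can arrange that $n_i=m_i=0$ for all $i\in I$. Then $\bigoplus_{k\ge n}Z^{[k]}$ is stable under all the $x_i$ and $\partial_i$. By Lemma \ref{basic} (1), it meets each $L_j$ in $0$ or in $L_j$. Since this holds for all $n$, $\lambda$ acts on each $L_j$ by scalars. Hence it takes values in $\T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The existence in (i) is Proposition \ref{reduction}, and (ii) is Proposition \ref{growth}. A finite-dimensional $Z(\bq,J)$ is upper triangular by Lemma \ref{frt}. Its orbit is closed by Theorem \ref{luna} and Lemma \ref{onepar}.

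It remains to prove uniqueness. The closure of an orbit contains only one closed orbit, so we must recover a reduced pair from the braided vector space $Z=Z(\bq,J)$. By Lemma \ref{onepar}, $\T$ is a maximal torus of the algebraic group $\operatorname{Aut}(Z,c)$. Maximal tori are conjugate, so the lattice $\Lambda$ and the grading of $Z$ are determined up to isomorphism.

The $\gamma$ with $c_\gamma\ne0$ lie in $\Lambda_I^+$ and include all the $\alpha_i$, $i\in I$, by \eqref{comp}. So they generate $\Lambda^+_I$, and this determines the $\alpha_i$. The $\alpha_j$, $j\in J$, are the minimal degrees of $Z$ for the order defined by $\Lambda_I^+$. Finally $c_0$ determines the bicharacter $\bq$, by \eqref{comp}.
\end{proof}

For instance, let $d=2$. Either $I=\emptyset$ and the solution $Z$ is diagonal, or $I=\{i\}$ and $J=\{j\}$. In the second case \eqref{comm} shows that $\dim Z=2$ exactly when $(1+q_{ii})(1-q_{ii}q_{ij}q_{ji})=0$. We obtain the familiar $R$-matrices of $\mathfrak{gl}(1|1)$ and $\mathfrak{sl}(2)$, in agreement with \cite{Hi1}.

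Recall that an \emph{enhancement} of $c$ \cite{T} consists of $\mu\in GL(V)$ and $u,v\in\ku^\times$ such that $\mu\otimes\mu$ commutes with $c$ and $\Tr_2(c^{\pm1}(\mu\otimes\mu))=u^{\pm1}v\mu$. It yields a link invariant, obtained by normalizing the traces $\Tr(\sigma\mu^{\otimes n})$ of braids $\sigma$ acting on $V^{\otimes n}$.

\begin{cor}\label{links}
Let $V$ and $Z=Z(\bq,J)$ be as in Theorem \ref{main1}. The representations $V^{\otimes n}$ and $Z^{\otimes n}$ of the braid group have the same character. Any link invariant given by an enhancement of $V$ is also given by an enhancement of $Z$.
\end{cor}

\begin{proof}
An invariant regular function is constant on the closure $X$ of the orbit of $c$. This applies to $\det c$, so $c^{-1}$ is regular on $X$. It then applies to the trace of any braid.

The endomorphism $\Phi_c(f)=\Tr_2(c(\id\otimes f))$ of $\End V$ can be identified with the partial transpose of $R$ in the first factor. This is block triangular with invertible diagonal blocks, so $\det\Phi_c$ is a non-zero constant on $X$. Hence $\mu=uv\,\Phi_c^{-1}(\id)$ extends to an equivariant regular map $X\to\End V$. The identities defining an enhancement hold on all of $X$, while $\det\mu$ and $\Tr(\sigma\mu^{\otimes n})$ are constant there.
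\end{proof}

\section{On Nichols algebras of upper triangular solutions}

\subsection{Nichols algebras of the closed orbits}

\begin{table}[t]
\begin{center}
\renewcommand{\arraystretch}{2}
\small
\begin{tabular}{|c|c|c|c|}
\hline
 & {\bf Diagram} & {\bf Conditions} & {\bf Hilbert series of $\toba(Z)$}\\ \hline
(A) & $\vx{p}\ed{p^{-1}}\cdots\vx{p}\ed{p^{-1}}\vj\ed{p}\vx{p^{-1}}\cdots\ed{p}\vx{p^{-1}}$
& $mn\ge2$ & $(1+t)^{mn}$\\ \hline
(C) & $\vj\ed{p^{-1}}\vx{p}\ed{p^{-1}}\cdots\vx{p}\ed{p^{-2}}\vx{p^2}$
& $n\ge2$ & $(1+t)^{2n}$\\ \hline
(D) & $\vx{p}\ed{p^{-1}}\vj\ed{r^{-1}}\vx{r}$
& $1<N=\operatorname{ord}(pr)<\infty$ & $(1+t)^4\,\dfrac{1-t^{2N}}{1-t^2}$\\ \hline
\end{tabular}
\end{center}
\medskip
\caption{The exceptional components. Here $p$ and $r$ are not roots of $1$, and the black vertex is the only one in $J$. In (A) there are $m-1$ vertices labeled $p$ and $n-1$ labeled $p^{-1}$. In (C) there are $n$ white vertices.}\label{tabla}
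\end{table}

\begin{prop}\label{closedcase}
Let $(\bq,J)$ be a reduced pair with $\dim Z<\infty$.

(1) $\GK\toba(Z)<\infty$ if and only if $\bq$ has a finite root system.

(2) $\dim\toba(Z)<\infty$ if and only if each connected component of $\bq$ either has a finite-dimensional Nichols algebra or appears in Table \ref{tabla}. In this case the Hilbert series of $\toba(Z)$ is the right side of \eqref{hilbert}.
\end{prop}

\begin{proof}
(1) By Proposition \ref{growth}, $\toba(U)$ has polynomial growth. By Theorem \ref{hs}, $\toba(Z)$ has polynomial growth if and only if $\toba_\bq$ does. Now apply Theorem \ref{agi}.

(2) By (1) we may assume that $\Delta_+$ is finite. By Theorem \ref{hs}, the Hilbert series of $\toba(Z)$ is the product of those factors of \eqref{pbw} with $|\beta|>0$. So $\dim\toba(Z)<\infty$ if and only if every root of infinite height is supported in $I$. This can be checked on each component, so we assume that the diagram is connected.

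Suppose that all the labels are roots of $1$. If there are two or more vertices, then all heights are finite. If there is only one vertex, then it lies in $J$. In both cases the condition is equivalent to $\dim\toba_\bq<\infty$.

Otherwise Theorem \ref{list} applies. Let $\Delta^\infty$ be the set of roots of infinite height. Since $J\ne\emptyset$, the condition forces $\Delta^\infty$ to span a proper subspace of $\Lambda\otimes\mathbb Q$. The roots and their labels are described in \cite{AA1}, and $\Delta^\infty$ is as follows.
\begin{itemize}
\item In Cartan type it consists of all the roots.
\item For $\mathtt{wk}(4)$ it is of type $A_2\times A_2$, and for $\mathtt{br}(2)$ it has two independent roots. So it spans.
\item In super type, other than $D(2,1;\alpha)$, it contains the even roots of the corresponding Lie superalgebra. These span, except for $\mathfrak{sl}(m|n)$ and $\mathfrak{osp}(2|2n)$.
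\item For $D(2,1;\alpha)$, the three positive even roots are independent, and their labels have product $1$. At least two of them are in $\Delta^\infty$. So $\Delta^\infty$ spans unless exactly one of these labels is a root of $1$.
\end{itemize}
In the three exceptional cases, $\Delta^\infty$ spans a hyperplane that contains no other root. So the condition holds precisely when $J$ has one element and the remaining simple roots form a basis of $\Delta^\infty$. This gives the diagrams (A), (C) and (D), respectively.
\end{proof}

\subsection{Finite-dimensional Nichols algebras}

The last ingredient extends Theorem \ref{angiono}. We follow the usual strategy of adjoining an unwanted primitive element as a new vertex.

\begin{prop}\label{flat}
Let $(\bq,J)$ be reduced, and let $\E$ be a finite-dimensional $\Lambda$-graded pre-Nichols algebra of $Z$ over $H$. Then $\E=\toba(Z)$.
\end{prop}

\begin{proof}
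Since $\E$ maps onto $\toba(Z)$, the pair $(\bq,J)$ is as in Proposition \ref{closedcase} (2). Call a component \emph{exceptional} if it is in Table \ref{tabla}, and let $\bq'$ be the union of the other components. The algebra $\mathcal F=\E\#\toba(U)$ is a $\Lambda$-graded pre-Nichols algebra of $\bq$. By Theorem \ref{hs}, it suffices to show that the defining relations of $\toba_\bq$ hold in $\mathcal F$. These can be taken homogeneous and of three kinds:
\begin{enumerate}
\item the relations of $\toba_{\bq'}$;
\item the braided commutators of $x_a$ and $x_b$, where $a$ lies in an exceptional component and $b$ in a different component;
\item the relations of the exceptional components.
\end{enumerate}
For the diagram (A), with black vertex $j$, the relations are $x_j^2$, the commutators of non-adjacent vertices, the quantum Serre relations at white vertices, and a relation of degree $\alpha_{j-1}+2\alpha_j+\alpha_{j+1}$ if $j$ has two neighbors \cite[\S 5.1]{AA1}. So their degrees $\gamma$ satisfy $|\gamma|\le2$.

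The subalgebra of $\mathcal F$ generated by the vertices of $\bq'$ is finite-dimensional, because $\E$ and $\toba_{\bq'}$ are. By Theorem \ref{angiono}, the relations (1) hold.

Suppose that some relation fails, and let $e\in\mathcal F$ be the value of a failing relation of minimal length. Then $e$ is primitive. Its degree $\gamma$ satisfies $|\gamma|>0$, since $\mathcal F$ contains $\toba(U)$. Let $\bq^+$ be the braiding matrix of the span of $e$ and the $x_a$, let $J^+=J\sqcup\{e\}$, and let $Z^+=Z(\bq^+,J^+)$.

The graded Hopf algebra $\gr\mathcal F$ associated to the coradical filtration contains $\toba_{\bq^+}$. It is $\Lambda$-graded, and its part with $|\cdot|=0$ is $\toba(U)$. So it projects onto $\toba(U)$, and $\gr\mathcal F\simeq\E'\#\toba(U)$ for the algebra of coinvariants $\E'$. Comparing Hilbert series gives $\dim\E'=\dim\E$. Since $\toba(Z^+)\subset\E'$, Proposition \ref{closedcase} (2) applies to $(\bq^+,J^+)$. In particular, a component of $\bq^+$ with a label that is not a root of $1$ has only one vertex in $J^+$. We conclude that
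\begin{equation}\label{radical}
\tq(\gamma,\alpha_a)=1\quad\text{for every vertex $a$ in an exceptional component of }\bq.
\end{equation}
Also $\bq(\gamma,\gamma)\ne1$, since otherwise $e$ would generate a polynomial algebra in $\toba(Z^+)$.

If $e$ is of kind (2), then \eqref{radical} fails at any neighbor of $a$. So $e$ is of kind (3). For the diagrams (A) and (C) we have $\tq(\beta,\beta')=p^{(\beta,\beta')}$, for the usual bilinear form on the root lattice of $\mathfrak{sl}(m|n)$ or $\mathfrak{osp}(2|2n)$. By \eqref{radical}, $\gamma$ lies in the radical of this form. The radical is zero except for (A) with $m=n$, where it is generated by an element $\gamma_0$ with $|\gamma_0|=m$. As $0<|\gamma|\le2$ in that case, we get $m=n=2$.

There remains the diagram drawn in row (D), with $pr=1$ now allowed. Let $(k,l,k')$ be the coordinates of $\gamma$. Then \eqref{radical} says that
$$p^{2k-l}=1,\qquad r^{2k'-l}=1,\qquad p^{-k}r^{-k'}=1.$$
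Hence $l=2k=2k'$ and $(pr)^k=1$. But then $\bq(\gamma,\gamma)=(pr)^{-k^2}=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Take $\E$ as in Proposition \ref{reduction}. Then
$$\dim\toba^n(Z)\le\dim\E^n=\dim\toba^n(V)\qquad\text{for all } n,$$
so (i) follows from Proposition \ref{closedcase} (1). If $\dim\toba(V)<\infty$, then $\E=\toba(Z)$ by Proposition \ref{flat}. Thus $\toba(V)$ and $\toba(Z)$ have the same Hilbert series, and (ii) follows from Proposition \ref{closedcase} (2). If the orbit of $V$ is closed, then $V\simeq Z$ and the converses are contained in Proposition \ref{closedcase}.
\end{proof}

\end{document}
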